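# The Schiffer isomorphism for arbitrary domains, and its exact range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schippers, Shirazi and Staubach proved that the Schiffer operator of finitely many quasidiscs in a compact Riemann surface is an $L^2$ isomorphism. We characterize the domains for which it is an $L^p$ isomorphism, with no assumption on the boundary or on the number of holes. For finitely many Jordan curves and $p=2$, we show that the quasicircle hypothesis is necessary in every genus. We also show that their theorem holds in $L^p$ exactly when $p$ lies in the closed interval between Brennan's exponent and its conjugate.

## 1. Introduction

Throughout, $R$ is a compact Riemann surface with a fixed smooth conformal metric, $\Sigma\subset R$ is a nonempty connected open set, and
$$\mathcal O=R\setminus\operatorname{cl}\Sigma\ne\emptyset .$$
We take $1<p<\infty$ and write $p'=p/(p-1)$. Bars denote complex conjugation.

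Let $A^p(U)$ be the space of holomorphic $L^p$ one-forms on $U$, and $A^p(U)_e$ its closed subspace of exact forms. Let $A(R)$ be the space of holomorphic one-forms on $R$. Put
$$V^p=\Big\{\omega\in\overline{A^p(\mathcal O)}:\ \iint_{\mathcal O}\beta\wedge\omega=0\ \text{ for all }\beta\in A(R)\Big\}.$$
With $g(w;z,q)$ the Green's function of $R$, as in [SSS], the Schiffer operator is
$$T_p:V^p\to A^p(\Sigma)_e,\qquad T_p\omega(z)=\frac1{\pi i}\iint_{\mathcal O}\partial_z\partial_w g(w;z,q)\wedge_w\omega(w).$$
Lemma 3.1 shows that it is well defined and bounded.

We speak of a *Jordan configuration* if $\partial\Sigma=\partial\mathcal O$ is a finite union of disjoint Jordan curves. It is a *quasicircle configuration* if all these curves are quasicircles.

### Best previous results

- Napalkov and Yulmukhametov [NY] proved that, for one Jordan curve in the sphere, $T_2$ is an isomorphism if and only if the curve is a quasicircle.
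- Schippers and Staubach [SS1] proved sufficiency for one separating quasicircle in any genus.
- The main theorem of the source [SSS] gives sufficiency when $\mathcal O$ is a finite union of quasidiscs with disjoint closures. Shirazi [Sh] derived the corresponding results for Faber and Grunsky operators.
- The strongest later result I know is in the scattering theory of Schippers and Staubach [SS2]. It gives sufficiency for general quasicircle configurations, together with index theorems.

All these results in positive genus concern $p=2$, assume finitely many quasicircles, and give only sufficiency. This account of the literature is from memory.

### New results

Let $L^{1,p}(\Sigma)$ be the space of $f\in W^{1,p}_{\rm loc}(\Sigma)$ with $df\in L^p(\Sigma)$. Call $\Sigma$ a *$p$-extension domain* if every such $f$ is the restriction of a function in $W^{1,p}(R)$.

The Bergman projection $P_U$ is the orthogonal projection of the $L^2$ forms of type $(0,1)$ on $U$ onto $\overline{A^2(U)}$. It is *$L^p$-bounded* if $\|P_U\xi\|_p\le C\|\xi\|_p$ on $L^2\cap L^p$.

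*Brennan's exponent* is
$$b=\sup\Big\{p\ge2:\ \int_{\mathbb D}|f'|^{2-p}\,dA<\infty\text{ for every univalent }f:\mathbb D\to\mathbb C\Big\}.$$
The distortion theorem and the Koebe function give $3\le b\le4$. The estimates of Hedenmalm and Shimorin [HS] give $b>3.7$, so $(b',b)\supset[1.38,\,3.7]$. Brennan's conjecture is the statement $b=4$. No proof below depends on it.

**Theorem 1 (arbitrary domains).**

(a) $T_p$ is an isomorphism if and only if $\Sigma$ is a $p$-extension domain and $P_{\mathcal O}$ is $L^p$-bounded.

(b) If $b'<p<b$, then $P_{\mathcal O}$ is always $L^p$-bounded. For these $p$, and in particular for $p=2$, $T_p$ is therefore an isomorphism if and only if $\Sigma$ is a $p$-extension domain.

This includes infinitely connected domains; see Example 5.2.

**Theorem 2 (the converse in every genus).** For every Jordan configuration, $T_2$ is injective and has dense range. It is an isomorphism, or equivalently bounded below, if and only if every boundary curve is a quasicircle.

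**Theorem 3 (the exact exponents).**

(a) For every quasicircle configuration, $T_p$ is an isomorphism for all $p$ in an open interval containing $[b',b]$.

(b) If $p\notin[b',b]$, then every $R$ contains a quasidisc $\mathcal O$ for which $T_p$ is not an isomorphism.

Thus the main theorem of [SSS] holds in $L^p$ **if and only if $b'\le p\le b$**. In particular, its $L^4$ version is equivalent to Brennan's conjecture.

**Theorem 4 (the norm of the inverse).** Let $\Sigma$ be a $2$-extension domain. Let $\Lambda$ be the least constant such that each $f\in L^{1,2}(\Sigma)$ has an extension $F$ with $\|dF\|_{L^2(\mathcal O)}\le\Lambda\|df\|_{L^2(\Sigma)}$. Then $\|T_2^{-1}\|^2\le(1+\Lambda^2)/2$. If $R$ is the sphere, then
$$\|T_2^{-1}\|=\tfrac12(\Lambda+\Lambda^{-1}).$$

### Borrowed ideas

Viewing the Schiffer operator as a piece of the Beurling transform is classical. Lemma 3.2(ii) is a version of the measure density theorem of [HKT]. The link between planar Bergman projections and Brennan's problem is due to Hedenmalm [H]. The use of holomorphic motions to improve exponents follows Astala.

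Section 6 implements the fractal approximation principle of Carleson–Jones and Makarov, using compositions like the conformal snowflakes of Beliaev–Smirnov. Theorem 4 extends a relation from Schiffer's theory of Fredholm eigenvalues. I claim no novelty for the auxiliary planar estimates, but I prove them in the forms needed.

## 2. Quoted results

Let $\mathcal S$ be the class of univalent $f$ on $\mathbb D$ with $f(0)=0$ and $f'(0)=1$. Besides textbook facts on Sobolev spaces, univalent functions and quasiconformal maps, we use the following.

**(Q1) Elliptic theory.** For $\xi\in L^p_{0,1}(R)$, the equation $\bar\partial u=\xi$ has a solution $u\in W^{1,p}(R)$ if and only if $\iint_R\beta\wedge\xi=0$ for all $\beta\in A(R)$. The solution is unique up to a constant, and $\|du\|_p\le C\|\xi\|_p$. Also $\|\partial u\|_2=\|\bar\partial u\|_2$ for $u\in W^{1,2}(R)$.

**(Q2) Extension [J, GLV].** Let $G\subset\mathbb C$ be a bounded Jordan domain. If $G$ is a quasidisc, every function in $L^{1,p}(G)$ extends to $W^{1,p}(\mathbb C)$. Conversely, if this extension property holds for $p=2$, then $G$ is a quasidisc.

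**(Q3) Carleman's theorem.** Polynomials are dense in the square-integrable holomorphic functions on a bounded Jordan domain.

**(Q4) The Békollé–Bonami theorem [BB, PR].** For an arc $I\subset\partial\mathbb D$ of length $2\pi\ell$, let $Q=\{r\zeta:\zeta\in I,\ 1-\ell\le r<1\}$. Write $\langle\cdot\rangle_Q$ for the area average over $Q$. If a weight $w$ satisfies
$$\sup_Q\,\langle w\rangle_Q\,\langle w^{1-p'}\rangle_Q^{p-1}\le M,$$
then $P_{\mathbb D}$ is bounded on $L^p(w\,dA)$, with a bound depending only on $p$ and $M$.

**(Q5) Prawitz's inequality, combined with the growth theorem.** For $f\in\mathcal S$ and $\lambda>0$,
$$\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^\lambda\, d\theta\le\lambda\int_0^r\rho^{\lambda-1}(1-\rho)^{-2\lambda}\,d\rho .$$

## 3. Proof of Theorem 1(a)

Forms on subsets of $R$ are extended by zero. Let $W_0^{1,p}(\mathcal O)$ be the closure of $C_c^\infty(\mathcal O)$ in $W^{1,p}(R)$, and put
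$$E^p=L^p_{0,1}(\mathcal O),\qquad X^p=\overline{A^p(\mathcal O)},\qquad Y^p=\bar\partial W^{1,p}_0(\mathcal O).$$
Both $X^p$ and $Y^p$ are closed subspaces of $E^p$. For $Y^p$ this follows from (Q1) and the Poincaré inequality for functions vanishing on $\Sigma$.

**Lemma 3.1.**

(i) For $\omega\in V^p$, let $u_\omega\in W^{1,p}(R)$ solve $\bar\partial u_\omega=\omega$. Then $u_\omega$ is holomorphic on $\Sigma$ and harmonic on $\mathcal O$, and $T_p\omega=-du_\omega|_\Sigma$.

(ii) For each $\xi\in L^p_{0,1}(R)$ there are $\gamma\in A(R)$ and $v\in W^{1,p}(R)$ with
$$\bar\partial v=\xi-\chi_{\mathcal O}\bar\gamma,\qquad\|dv\|_p\le C\|\xi\|_p .$$

*Proof.* (i) The solution exists by (Q1), and Weyl's lemma gives holomorphy and harmonicity. The kernel of $T_p$ is independent of $q$, so take $q\in\Sigma$. The form $\partial_wg$ is meromorphic in $w$, with simple poles of residue $-\frac12$ at $z$ and $\frac12$ at $q$. For $z\in\Sigma$, apply Stokes' theorem to $u_\omega\partial_wg$ outside small discs around $z$ and $q$. This gives
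$$u_\omega(z)-u_\omega(q)=-\frac1{\pi i}\iint_{\mathcal O}\partial_wg(w;z,q)\wedge\omega(w).$$
Now differentiate in $z$.

(ii) The Hermitian form $i\iint_{\mathcal O}\beta\wedge\bar\gamma$ is positive definite on the finite-dimensional space $A(R)$. Hence there is a unique $\gamma$, depending boundedly on $\xi$, for which $\xi-\chi_{\mathcal O}\bar\gamma$ satisfies the condition in (Q1). ∎

In the next lemma, connectedness of $\Sigma$ takes the place of boundary regularity.

**Lemma 3.2.**

(i) $W_0^{1,p}(\mathcal O)=\{v\in W^{1,p}(R):v=0\text{ a.e. on }\Sigma\}$.

(ii) If $\Sigma$ is a $p$-extension domain, then $\partial\Sigma$ has zero area.

*Proof.* Using a finite atlas, choose around each $x\in R$ coordinate discs $B(x,r)=\{|z|<r\}$, $r\le r_0$, with uniformly bi-Lipschitz coordinates. Take $r_0$ so small that no $B(x,r_0)$ contains $\Sigma$.

Let $x\in\operatorname{cl}\Sigma$ and $B=B(x,r)$ with $r<r_0$. Since $\Sigma$ is open and connected, every circle $|z|=t$ with $0<t<r$ contains an arc lying in $\Sigma$. Suppose $v\in W^{1,p}(B)$ vanishes a.e. on $\Sigma\cap B$. On almost every such circle, $v$ is absolutely continuous and has a zero. Integrating its tangential derivative $\partial_\tau v$ along these circles gives, in the coordinate $z$,
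$$\|v\|_{L^p(B)}\le2\pi r\,\|\partial_\tau v\|_{L^p(B)}.\tag{1}$$

(i) One inclusion is clear. For the other, let $v$ vanish on $\Sigma$, and put $\delta=\operatorname{dist}(\cdot,\operatorname{cl}\Sigma)$. Take a maximal $r$-separated set $\{x_j\}\subset\operatorname{cl}\Sigma$. The discs $B(x_j,Cr)$ cover $\{\delta\le2r\}$ with bounded overlap, so (1) yields
$$\|v\|_{L^p(\{\delta\le2r\})}\le Cr\|dv\|_p .$$
Put $\eta_r=\min\{1,(\delta/r-1)_+\}$. The functions $\eta_rv$ have compact support in $\mathcal O$. By the last estimate they are bounded in $W^{1,p}(R)$ and tend to $v$ in $L^p$ as $r\to0$. Since $W_0^{1,p}(\mathcal O)$ is weakly closed, it contains $v$.

(ii) By the open mapping theorem, applied modulo constants, extensions can be chosen with $\|dF\|_p\le C\|df\|_{L^p(\Sigma)}$. Fix $x\in\partial\Sigma$ and $B=B(x,r)$. Let $f=|z|$ on $B$ and $f=r$ elsewhere. Then $f|_\Sigma$ has an extension $F$ with $\|dF\|_p\le C|\Sigma\cap B|^{1/p}$.

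Apply (1) to $F-|z|$, whose tangential derivative is that of $F$. Apply also the Poincaré inequality to $F-F_B$, where $F_B$ is the mean of $F$ on $B$. Together they give
$$c\,r^{1+2/p}\le\big\||z|-F_B\big\|_{L^p(B)}\le Cr\|dF\|_p\le Cr|\Sigma\cap B|^{1/p}.$$
So $|\Sigma\cap B|\ge cr^2$, and $x$ is not a density point of $\partial\Sigma$. Lebesgue's density theorem finishes the proof. ∎

**Lemma 3.3.** $P_{\mathcal O}$ is $L^p$-bounded if and only if $E^p=X^p\oplus Y^p$. Both conditions are invariant under $p\leftrightarrow p'$.

*Proof.* By Weyl's lemma, the annihilator of $Y^p$ in $E^{p'}$ under the $L^2$ pairing is $X^{p'}$. By Hahn–Banach, the annihilator of $X^p$ is then $Y^{p'}$. Thus the decomposition is invariant under $p\leftrightarrow p'$, and $E^2=X^2\oplus Y^2$ orthogonally. Boundedness of $P_{\mathcal O}$ is invariant by self-adjointness.

We may therefore assume $p\ge2$. Clearly $X^p=X^2\cap E^p$. Also $Y^p=Y^2\cap E^p$. Indeed, if $v\in W_0^{1,2}(\mathcal O)$ and $\bar\partial v\in L^p$, then $v\in W^{1,p}(R)$ by (Q1), and Lemma 3.2(i) applies.

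Hence $E^p=X^p\oplus Y^p$ if and only if $P_{\mathcal O}E^p\subset E^p$. By the closed graph theorem, this is equivalent to $L^p$-boundedness. ∎

*Proof of Theorem 1(a).*

**Step 1: the kernel.** By (Q1), $X^p\cap Y^p\subset V^p$. By Lemma 3.1, $T_p\omega=0$ exactly when $u_\omega$ is constant on $\Sigma$. Lemma 3.2(i) therefore gives
$$\ker T_p=X^p\cap Y^p.\tag{2}$$

**Step 2: sufficient conditions for surjectivity.** Suppose $E^p=X^p+Y^p$. Then
$$F\in W^{1,p}(R),\quad\bar\partial F=0\text{ a.e. on }\operatorname{cl}\Sigma\quad\Longrightarrow\quad dF|_\Sigma\in\operatorname{ran}T_p.\tag{3}$$
To see this, write $\bar\partial F=\omega+\bar\partial v$ with $\omega\in X^p$ and $v\in W_0^{1,p}(\mathcal O)$. Then $\omega=\bar\partial(F-v)$ lies in $V^p$, and $T_p\omega=-dF|_\Sigma$.

Suppose also that $\Sigma$ is a $p$-extension domain. Given $dh\in A^p(\Sigma)_e$, extend $h$ to $F\in W^{1,p}(R)$. By Lemma 3.2(ii), $F$ satisfies the hypothesis of (3). So $T_p$ is onto.

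**Step 3: these conditions are necessary.** Suppose $T_p$ is onto. Then every holomorphic function in $L^{1,p}(\Sigma)$ is the restriction of some $u_\omega$, with a suitable additive constant.

Given $f\in L^{1,p}(\Sigma)$, apply Lemma 3.1(ii) to $\chi_\Sigma\bar\partial f$. The function $f-v$ is holomorphic on $\Sigma$, so it extends. Hence $f$ extends, and $\Sigma$ is a $p$-extension domain.

Given $\xi\in E^p$, apply Lemma 3.1(ii) to $\xi$. Now $v$ is holomorphic on $\Sigma$, so $v=u_\omega$ there for some $\omega\in V^p$. By Lemma 3.2(i),
$$\xi=(\omega+\chi_{\mathcal O}\bar\gamma)+\bar\partial(v-u_\omega)\in X^p+Y^p .$$

Thus $T_p$ is bijective exactly when $\Sigma$ is a $p$-extension domain and $E^p=X^p\oplus Y^p$. Lemma 3.3 and the open mapping theorem complete the proof. ∎

## 4. Bergman projections and Theorem 1(b)

**Lemma 4.1.** If $2-b<s<2/3$, then $\sup_{f\in\mathcal S}\int_{\mathbb D}|f'|^s\,dA<\infty$.

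*Proof.* **The case $s>0$.** Choose $\varepsilon>0$ with $\lambda=(2+\varepsilon)s/(2-s)<1$. Hölder's inequality gives
$$\int_{\mathbb D}|f'|^s\le\Big(\int_{\mathbb D}\frac{|f'|^2}{(1+|f|)^{2+\varepsilon}}\Big)^{s/2}\Big(\int_{\mathbb D}(1+|f|)^\lambda\Big)^{1-s/2}.$$
The first factor is uniformly bounded by a change of variables. The second is uniformly bounded by (Q5), since $\lambda<1$.

**The case $s=-t<0$.** By the definition of $b$ and Hölder's inequality, $I(f)=\int_{\mathbb D}|f'|^{-t}$ is finite for each $f\in\mathcal S$. We must prove uniformity.

By Fatou's lemma, $I$ is lower semicontinuous on the compact metrizable space $\mathcal S$. By Baire's theorem it is bounded on a nonempty open set $\mathcal U\subset\mathcal S$. By dilation, $\mathcal U$ contains a function $f_0$ univalent on a disc larger than $\mathbb D$. We graft an arbitrary $f\in\mathcal S$ onto $f_0$.

The map $J(z)=1/z-z$ takes $D_+=\mathbb D\cap\{\operatorname{Re}z>0\}$ conformally onto the right half-plane. Since $|f(z)|\ge|z|/4$, the maximum principle gives $|1/f-1/z|\le5$. Hence $|1/f-J|\le6$.

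Let $m(w)=(1-w)/(1+w)$, so that $|m'|\le8$ on $\operatorname{Re}w\ge-\frac12$. For $0<\varepsilon<1/12$, define on $D_+$
$$\psi=m(\varepsilon J),\qquad\psi_f=m(\varepsilon/f).$$
Then $\psi$ maps $D_+$ conformally onto $\mathbb D$. The map $h_f=\psi_f\circ\psi^{-1}$ is univalent on $\mathbb D$ and satisfies $|h_f(z)-z|\le48\varepsilon$.

As $\varepsilon\to0$, $f_0\circ h_f\to f_0$ uniformly on $\mathbb D$ and uniformly in $f$. Fix $\varepsilon$ so small that, for every $f\in\mathcal S$, the normalization of $f_0\circ h_f$ lies in $\mathcal U$, $|(f_0\circ h_f)'(0)|\ge\frac12$, and $|f_0'\circ h_f|\le C$. Then
$$\int_{D_+}|\psi_f'|^{-t}|\psi'|^{2+t}=\int_{\mathbb D}|h_f'|^{-t}\le C,$$
with $C$ independent of $f$.

On $Z=\{\frac12<|z|<1,\ |\arg z|\le\pi/4\}$ we have $|\psi'|\ge c$ and $|\psi_f'|\le8\varepsilon|f'|/|f|^2\le C|f'|$. So $\int_Z|f'|^{-t}\le C$ for all $f\in\mathcal S$. Applying this to four rotations of $f$ covers $\frac12<|z|<1$. The distortion theorem handles $|z|\le\frac12$. ∎

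**Lemma 4.2.**

(i) If $2<p<b$, the Bergman projections of all bounded simply connected plane domains are $L^p$-bounded, with a common bound.

(ii) For a bounded quasidisc $\Omega$ there is $\varepsilon>0$ such that $P_\Omega$ is $L^p$-bounded for $2<p<b+\varepsilon$.

*Proof.* Let $\varphi:\mathbb D\to\Omega$ be conformal. Pullback of forms intertwines $P_\Omega$ with $P_{\mathbb D}$, and turns the $L^p$ norm into the $L^p(w\,dA)$ norm with $w=|\varphi'|^{2-p}$. Note that $w^{1-p'}=|\varphi'|^{2-p'}$.

For a box $Q$ as in (Q4), let $a_Q=(1-\ell)\zeta_I$, where $\zeta_I$ is the midpoint of $I$. Put
$$K_s(\varphi)=\sup_Q\big\langle|\varphi'/\varphi'(a_Q)|^s\big\rangle_Q .$$
Since $(2-p)+(p-1)(2-p')=0$, the supremum in (Q4) is at most
$$K_{2-p}(\varphi)\,K_{2-p'}(\varphi)^{p-1}.\tag{4}$$

(i) Let $a=a_Q$ and $m(z)=(z+a)/(1+\bar az)$. Let $f\in\mathcal S$ be the normalization of $\varphi\circ m$. On $m^{-1}(Q)$ we have $|m'|\asymp\ell$ and $|\varphi'\circ m|\asymp|\varphi'(a)||f'|$, with absolute constants. Since $|Q|\asymp\ell^2$, Lemma 4.1 gives
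$$K_s(\varphi)\le C_s\qquad\text{for all univalent }\varphi\text{ and }2-b<s<2/3.\tag{5}$$
For $2<p<b\le4$, both $2-p$ and $2-p'$ lie in this range. Apply (4) and (Q4).

(ii) Extend $\varphi$ to a quasiconformal map of $\mathbb C$ with Beltrami coefficient $\mu$. Choose $k\in(0,1)$ with $\|\mu\|_\infty\le k$. For $|\lambda|<1$, let $\varphi_\lambda$ be the quasiconformal map fixing $0,1,\infty$ with coefficient $\lambda\mu/k$. It is univalent on $\mathbb D$ and, by the Ahlfors–Bers theorem, holomorphic in $\lambda$. Moreover $\varphi_0$ is the identity, and $\varphi_k$ is $\varphi$ followed by an affine map.

For fixed $z,a\in\mathbb D$, the function
$$U(\lambda)=\log|\varphi_\lambda'(z)/\varphi_\lambda'(a)|$$
is harmonic and vanishes at $0$. Fix $\rho\in(k,1)$. The Poisson kernel of the circle $|\lambda|=\rho$ at the point $k$ is at least $1-\theta$, where $\theta=2k/(\rho+k)<1$. Since $U$ has mean zero on that circle, we may subtract this constant from the kernel. We obtain
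$$U(k)=\theta\int U\,d\nu$$
for a probability measure $\nu$ on the circle that is independent of $z$ and $a$.

Jensen's inequality gives $e^{sU(k)/\theta}\le\int e^{sU}d\nu$. Take $a=a_Q$, average over $z\in Q$, and apply (5) to each $\varphi_\lambda$. This yields
$$K_{s/\theta}(\varphi)\le C_s\qquad(2-b<s<2/3).$$
So $K_s(\varphi)$ is finite on an open interval containing $[2-b,\,2/3]$. Apply (4) and (Q4) again. ∎

The next lemma transfers these bounds to $R$.

**Lemma 4.3.** Let $p>2$. Suppose that for each point of $\partial\mathcal O$ there are a neighbourhood $D$, conformally identified with a plane domain, and a bounded open set $U\subset\mathbb C$, such that $U\cap D=\mathcal O\cap D$ and $P_U$ is $L^p$-bounded. Then $P_{\mathcal O}$ is $L^p$-bounded.

*Proof.* Let $\xi\in E^p$, and write $\xi=P_{\mathcal O}\xi+\bar\partial v$ with $v\in W_0^{1,2}(\mathcal O)$. In $D$ write $\xi=a\,d\bar z$ and $P_{\mathcal O}\xi=h\,d\bar z$. Take $\eta\in C_c^\infty(D)$ and put
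$$\sigma=\frac1{\pi\bar z}*(\chi_U\,\eta_z\,h).$$
Since $\eta_zh\in L^2(U)$, Young's inequality gives $\sigma\in L^p(U)$. On $U$ we have $\sigma_z=\eta_zh=(\eta h)_z$. So $\eta h-\sigma$ is antiholomorphic and square-integrable there.

On $U$ we have the identity
$$\eta a+\eta_{\bar z}v-\sigma=(\eta h-\sigma)+(\eta v)_{\bar z}.$$
The left side lies in $L^p(U)$, by the Sobolev embedding for $v$. Since $\eta v\in W_0^{1,2}(U)$, its image under $P_U$ is $\eta h-\sigma$. Hence $\eta h\in L^p(U)$.

Thus $P_{\mathcal O}\xi$ is in $L^p$ near every boundary point, and it is smooth inside $\mathcal O$. By compactness it lies in $E^p$. The closed graph theorem finishes the proof. ∎

*Proof of Theorem 1(b).* The case $p=2$ is trivial, so by duality assume $2<p<b$. Let $D$ be a small coordinate disc not containing $\Sigma$, and put $U=\mathcal O\cap D$.

A Jordan curve in $U$ bounds a disc $\Delta\subset D$. The connected set $\operatorname{cl}\Sigma$ misses the curve and is not contained in $\Delta$, so it misses $\Delta$. Hence every component of $U$ is simply connected.

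The operator $P_U$ is the direct sum of the projections of these components. It is $L^p$-bounded by the uniform bound in Lemma 4.2(i). Now apply Lemma 4.3. ∎

## 5. Proofs of Theorems 2 and 3(a)

Consider a Jordan configuration with curves $\Gamma_1,\dots,\Gamma_n$. Choose disjoint annular neighbourhoods $D_k$ with core curves $\Gamma_k$. One side of $\Gamma_k$ in $D_k$ lies in $\Sigma$, and the other lies in $\mathcal O$.

Embed $D_k$ conformally in $\mathbb C$ so that the $\Sigma$ side is the inner one. Let $G_k$ be the bounded Jordan domain enclosed by $\Gamma_k$, so that $G_k\cap D_k=\Sigma\cap D_k$. Being a quasicircle does not depend on the embedding, because changes of coordinate are bi-Lipschitz on $\Gamma_k$ and so preserve Ahlfors' three-point condition.

Fix $\eta_k\in C_c^\infty(D_k)$ equal to $1$ near $\Gamma_k$.

**Lemma 5.1.** $\Sigma$ is a $p$-extension domain if and only if every $G_k$ is.

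*Proof.* The part of $\operatorname{supp}d\eta_k$ lying in $\Sigma$ is compact. Hence multiplication by $\eta_k$ maps $L^{1,p}(\Sigma)$ into $L^{1,p}(G_k)$, and also $L^{1,p}(G_k)$ into $L^{1,p}(\Sigma)$.

If $f\in L^{1,p}(\Sigma)$ and $F_k$ extends $\eta_kf$ from $G_k$, then
$$\sum_k\eta_kF_k+\Big(1-\sum_k\eta_k^2\Big)\chi_\Sigma f$$
extends $f$ to $R$. Conversely, if $f\in L^{1,p}(G_k)$ and $F$ extends $\eta_kf$ from $\Sigma$, then $\eta_kF+(1-\eta_k^2)\chi_{G_k}f$ extends $f$ to $\mathbb C$. ∎

*Proof of Theorem 2.* By Theorem 1, Lemma 5.1 and (Q2), $T_2$ is an isomorphism exactly when all the $\Gamma_k$ are quasicircles. It is always injective by (2). It remains to prove that the range is dense. Note that the curves may have positive area.

Let $dh\in A^2(\Sigma)_e$. The function $(\eta_kh)_{\bar z}$ belongs to $C_c^\infty(G_k)$. Its Cauchy transform $s_k$ is smooth on $\mathbb C$ and holomorphic near $\Gamma_k$. The function $h_k=\eta_kh-s_k$ is holomorphic on $G_k$, with $h_k'\in L^2(G_k)$.

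By (Q3) there are polynomials $q_{k,j}$ with $q_{k,j}'\to h_k'$ in $L^2(G_k)$ and $q_{k,j}\to h_k$ locally uniformly. Put
$$F_j=\sum_k\eta_k(q_{k,j}+s_k)+\Big(1-\sum_k\eta_k^2\Big)\chi_\Sigma h .$$
These functions are smooth on $R$ and holomorphic near $\partial\Sigma$. On $\Sigma$ we have $F_j-h=\sum_k\eta_k(q_{k,j}-h_k)$, so $dF_j\to dh$ in $L^2(\Sigma)$. In particular $\chi_\Sigma\bar\partial F_j\to0$ in $L^2$.

Applying Lemma 3.1(ii) to these forms gives $v_j$ with $\|dv_j\|_2\to0$ and $\bar\partial(F_j-v_j)=0$ a.e. on $\operatorname{cl}\Sigma$. By (3), the forms $d(F_j-v_j)|_\Sigma$ lie in the range of $T_2$. They converge to $dh$. ∎

*Proof of Theorem 3(a).* By Lemma 5.1 and (Q2), $\Sigma$ is a $p$-extension domain for every $p$.

Re-embed each $D_k$ so that the $\mathcal O$ side is the inner one. Then $\Gamma_k$ encloses a bounded quasidisc $U_k$ with $U_k\cap D_k=\mathcal O\cap D_k$. By Lemmas 4.2(ii) and 4.3, there is $\varepsilon>0$ such that $P_{\mathcal O}$ is $L^p$-bounded for $2\le p<b+\varepsilon$. By duality this holds for $(b+\varepsilon)'<p<b+\varepsilon$. Apply Theorem 1(a). ∎

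**Example 5.2 (infinitely many holes).** Fix a quasidisc $\Omega$ with closure in $\mathbb D$. In a chart of any $R$, take disjoint closed discs $a_j+r_j\operatorname{cl}\mathbb D$ converging to a point $a$ outside all of them. Let
$$\Sigma=R\setminus\Big(\{a\}\cup\bigcup_j(a_j+r_j\operatorname{cl}\Omega)\Big).$$
By Lemma 5.1 and (Q2), functions extend from $\mathbb D\setminus\operatorname{cl}\Omega$ to $\mathbb D$ with an $L^p$ bound on the gradient. That bound is invariant under scaling. Filling each hole therefore extends any $f\in L^{1,p}(\Sigma)$ to an element of $L^{1,p}(R\setminus\{a\})=W^{1,p}(R)$. By Theorem 1, $T_p$ is an isomorphism for $b'<p<b$.

## 6. Proof of Theorem 3(b)

**Lemma 6.1.** If $t>b-2$, there is a conformal map $\varphi$ of $\mathbb D$ onto a bounded quasidisc with $\int_{\mathbb D}|\varphi'|^{-t}\,dA=\infty$.

*Proof.* Choose $s\in(b-2,t)$ and $f\in\mathcal S$ with $\int_{\mathbb D}|f'|^{-s}=\infty$. Choose $\alpha>1$ with $\alpha s/t<1$. Write $z=x+iy$.

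**Step 1: a periodic building block.** For small $\delta>0$, define on $\{y>-2\delta\}$
$$h(z)=z+2i\delta+\frac1{2\pi i}\log\frac{f(\zeta)}{\zeta},\qquad\zeta=e^{2\pi i(z+2i\delta)}.$$
Then $e^{2\pi ih(z)}=f(\zeta)$ and $h(z+1)=h(z)+1$, so $h$ is univalent. Integrating the distortion estimate $|\zeta f'/f|\le(1+|\zeta|)/(1-|\zeta|)$ gives
$$|h(z)-z|\le\ell:=C\log(1/\delta)\qquad(y\ge-\delta),$$
where $C$ is independent of $\delta$. We may assume $\ell\ge1$.

Put $\Theta=\int_0^1|h'(x)|^{-t}dx$, and note that $|h'|=|\zeta f'/f|\le4|f'(\zeta)|$. Suppose $\Theta\le\delta^{-\alpha}$ for all small $\delta$. By Hölder's inequality, the means of $|f'|^{-s}$ on $|\zeta|=r$ would then be $O((1-r)^{-\alpha s/t})$. This contradicts the choice of $f$.

So $\Theta>\delta^{-\alpha}$ for arbitrarily small $\delta$. We can therefore fix $\delta$ such that
$$3^{-t}\Theta\ge N:=\lceil8\ell/\delta\rceil.\tag{6}$$

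In the coordinate $e^{2\pi iz}$, the map $h|_{\{y\ge-\delta\}}$ is a conformal embedding of a closed disc into the open disc of radius $e^{6\pi\ell}$, fixing $0$. Extend it to a diffeomorphism of the plane equal to the identity outside the latter disc, and lift. We obtain a $K$-quasiconformal map $H$ of $\mathbb C$, for some $K$. It commutes with $z\mapsto z+1$, equals $h$ on $\{y\ge-\delta\}$, and is a real translation on $\{y\le-3\ell\}$.

**Step 2: iteration.** Define
$$\Phi_0(z)=z,\qquad\Psi_n(z)=\Phi_n(Nz)/N,\qquad\Phi_{n+1}=H\circ\Psi_n .$$
We claim that every $\Phi_n$:

- is $K$-quasiconformal and commutes with $z\mapsto z+1$;
- is a real translation on $\{y\le-3\ell\}$;
- is conformal on $\{y>0\}$, and satisfies $|\Phi_n(z)-z|\le2\ell$ there.

Assume this for $n$. Then $\Psi_n$ is a real translation on $\{y\le-3\ell/N\}$. It therefore preserves $\{y>-3\ell/N\}$, where $H$ is conformal because $3\ell/N<\delta$. So at almost every point at most one factor of $H\circ\Psi_n$ contributes dilatation, and $\Phi_{n+1}$ is $K$-quasiconformal. For $y>0$ we have $|\Phi_{n+1}(z)-z|\le\ell+2\ell/N\le2\ell$. The other assertions are immediate.

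**Step 3: integral means.** Put $M_n(y)=\int_0^1|\Phi_n'(x+iy)|^{-t}dx$. For $y>0$,
$$\Phi_{n+1}'(z)=h'(\Psi_n(z))\,\Phi_n'(Nz).$$
Let $0<y\le1/N$ and $x,\tilde x\in I_j=[j/N,(j+1)/N]$. Then
$$|\Psi_n(z)-\tilde x|\le(2\ell+2)/N\le\delta/2 .$$
Since $h$ is univalent on the disc of radius $2\delta$ about $\tilde x$, the distortion theorem gives $|h'(\Psi_n(z))|\le3|h'(\tilde x)|$. Averaging over $\tilde x$, we get
$$|h'(\Psi_n(z))|^{-t}\ge3^{-t}N\int_{I_j}|h'|^{-t}.$$
By periodicity, $\int_{I_j}|\Phi_n'(Nz)|^{-t}dx=M_n(Ny)/N$. Summing over $j$ and using (6) gives
$$M_{n+1}(y)\ge N\,M_n(Ny)\qquad(0<y\le1/N).$$

For $1/N\le y\le1$, Cauchy's estimate gives $|\Phi_n'|\le1+2\ell N$. So $M_n(y)\ge c_0>0$ there, for all $n$. Iterating, for $N^{-k-1}\le y\le N^{-k}$ and $n\ge k$ we obtain
$$M_n(y)\ge c_0N^k\ge\frac{c_0}{Ny}.$$

**Step 4: the limit.** The values $\Phi_n(i)$ are bounded, and $\Phi_n(i+1)=\Phi_n(i)+1$. So a subsequence converges locally uniformly to a $K$-quasiconformal map $\Phi$ with the three properties of Step 2. It satisfies
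$$\int_0^1|\Phi'(x+iy)|^{-t}dx\ge\frac{c_0}{Ny}\qquad(0<y\le1).$$
Define $\varphi(e^{2\pi iz})=e^{2\pi i\Phi(z)}$ and $\varphi(0)=0$. This is a quasiconformal map of $\mathbb C$ that is conformal on $\mathbb D$. Since $\Phi(z)-z$ is bounded for $y>0$, we have $|\varphi'(e^{2\pi iz})|\asymp|\Phi'(z)|$ there. Hence $\int_{\mathbb D}|\varphi'|^{-t}=\infty$. ∎

*Proof of Theorem 3(b).* Let $p>b$, and take $\varphi$ from Lemma 6.1 with $t=p-2$. After scaling, place $\mathcal O=\varphi(\mathbb D)$ compactly inside a coordinate disc of $R$, and let $\Sigma=R\setminus\operatorname{cl}\mathcal O$.

Let $\xi$ be the bounded form on $\mathcal O$ with $\varphi^*\xi=\chi_{\{|z|<1/2\}}\,d\bar z$. By the mean value property, $\varphi^*P_{\mathcal O}\xi=\frac14d\bar z$. Therefore
$$\|P_{\mathcal O}\xi\|_p^p\asymp\int_{\mathbb D}|\varphi'|^{2-p}\,dA=\infty .$$
So $P_{\mathcal O}$ is neither $L^p$-bounded nor $L^{p'}$-bounded. By Theorem 1(a), neither $T_p$ nor $T_{p'}$ is an isomorphism. ∎

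## 7. Proof of Theorem 4

All norms in this section are $L^2$ norms. By Lemma 3.2, $\partial\Sigma$ has zero area, and two extensions of the same function differ by an element of $W_0^{1,2}(\mathcal O)$. Hence the extension of least energy is the unique one that is harmonic on $\mathcal O$. Splitting into real and imaginary parts shows that real functions suffice to compute $\Lambda$.

For $\omega\in V^2$, the function $u_\omega$ is harmonic on $\mathcal O$. By (Q1) and Lemma 3.1,
$$2\|\omega\|^2=\|du_\omega\|_{\mathcal O}^2+\|du_\omega\|_\Sigma^2\le(1+\Lambda^2)\|T_2\omega\|^2 .$$
This is the first assertion.

Now let $R$ be the sphere, so that $V^2=X^2$. Regard $L^2_{0,1}(R)$ as a real Hilbert space with inner product $(\cdot,\cdot)$. By (Q1), the formula $\mathcal C(\bar\partial u)=\bar\partial\bar u$ defines an isometric involution of this space. In particular $\mathcal C$ is self-adjoint.

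For $\omega\in X^2$ write $\mathcal C\omega=G\omega+S\omega$, where
$$G\omega=\chi_{\mathcal O}\,\mathcal C\omega\in X^2,\qquad S\omega=\chi_\Sigma\,\mathcal C\omega=-\overline{T_2\omega}.$$
Then $G$ is self-adjoint on $X^2$, and $\|S\omega\|^2=((1-G^2)\omega,\omega)$. Put $\kappa=\|G\|$. Since $T_2$ is an isomorphism, $\kappa<1$ and
$$\|T_2^{-1}\|=(1-\kappa^2)^{-1/2}.\tag{7}$$
Because $G(i\omega)=-iG\omega$, the spectrum of $G$ is symmetric about $0$. It therefore contains $\kappa$.

**Lower bound for $\Lambda$.** For real $F$ we have $|dF|^2=2|\bar\partial F|^2$. The real function $F=u_\omega+\overline{u_\omega}$ is harmonic on $\mathcal O$, and $\bar\partial F=(1+G)\omega+S\omega$. By the spectral theorem,
$$\Lambda^2\ge\sup_{\omega\ne0}\frac{\|(1+G)\omega\|^2}{((1-G^2)\omega,\omega)}=\frac{1+\kappa}{1-\kappa}.$$

**Upper bound for $\Lambda$.** Let $F\in W^{1,2}(R)$ be real and harmonic on $\mathcal O$. Write $\bar\partial F=\omega+\xi$, with $\omega\in X^2$ and $\xi=\chi_\Sigma\bar\partial F$. Since $\mathcal C$ fixes $\bar\partial F$, every $\tau\in X^2$ satisfies
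$$(\omega,\tau)=(\omega+\xi,\mathcal C\tau)=(\omega,G\tau)+(\xi,S\tau).$$
Take $\tau=(1-G)^{-1}\omega$. Then $\|\omega\|^2=(\xi,S\tau)$, while
$$\|S\tau\|^2=\big((1+G)(1-G)^{-1}\omega,\omega\big)\le\frac{1+\kappa}{1-\kappa}\|\omega\|^2 .$$
Hence $\|\omega\|^2\le\frac{1+\kappa}{1-\kappa}\|\xi\|^2$.

The two bounds give $\Lambda^2=(1+\kappa)/(1-\kappa)$. Substituting in (7) yields $\|T_2^{-1}\|=\frac12(\Lambda+\Lambda^{-1})$. ∎
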